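\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\ot{\otimes}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\gr{\operatorname{gr}}
\def\g{\mathfrak{g}}
\def\k{\Bbbk}

\begin{document}
\title[The Calabi-Yau criterion for $U(\g)\#\k G$]{A short proof of the
Calabi-Yau criterion for skew group algebras of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Van Oystaeyen and Zhang determined when the skew group algebra
$U(\g)\#\k G$ is Calabi-Yau, for a finite dimensional Lie algebra $\g$ and a
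finite group $G$. Their criterion is derived here from the standard bimodule
resolution of $U(\g)$, of which only the top differential has to be computed.
The proof needs no duality theorem for $U(\g)$, no homological integrals and no
theory of Hopf algebras. A few more lines give their criterion for Sridharan
enveloping algebras.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\k$ is a field, and the finite groups that occur have order
invertible in $\k$. This includes the setting of \cite{HVZ}, where $\k$ is
algebraically closed of characteristic zero.

The Calabi-Yau (CY) property of Ginzburg \cite{G}, recalled in Section
\ref{sec1}, is a noncommutative analogue of the existence of a volume form. One
therefore expects a skew group algebra to inherit it when the group preserves
volume. For enveloping algebras this is the main theorem of He, Van Oystaeyen
and Zhang \cite[Theorem 3.4 and Corollary 3.5]{HVZ}. The purpose of this note is
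to give it a simpler proof (Theorem \ref{main}).

\medskip
\noindent{\bf Theorem}. {\it Let a finite group $G$ act by automorphisms on a
finite dimensional Lie algebra $\g$. In order that $U(\g)\#\k G$ be CY of
dimension $d$, it is necessary and sufficient that $U(\g)$ be CY of dimension
$d$ and that every element of $G$ act on $\g$ with determinant $1$.}
\medskip

The proof in \cite{HVZ} has three stages. It computes the homological integral
\cite{LWZ} of the skew group algebra of an Artin-Schelter Gorenstein algebra. It
characterizes Noetherian CY Hopf algebras by their integrals, using \cite{BZ}
and Serre duality for finite dimensional modules. It then applies these results
to $U(\g)$, whose Artin-Schelter regularity is taken from \cite{BZ}. A second
route combines Yekutieli's computation of the dualizing bimodule of $U(\g)$
\cite{Y} with the general theorems on smash products of Farinati \cite{F} or Le
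Meur \cite{LM1,LM2}; one must then still find the action of $G$ on that
bimodule. Graded algebras are treated in \cite{F,WZ,RRZ}, and the case $G=1$ is
related to Poincar\'e duality for Lie algebras in \cite{CYZ}.

Both routes rest on a duality theorem for $U(\g)$. Our observation is that none
is needed. Put $A=U(\g)$, $B=A\#\k G$ and $n=\dim\g$. The CY property of $B$
consists of smoothness, the vanishing of all but one of the groups
$\Ext^i_{B^e}(B,B^e)$, and a condition on the remaining group. Now
$\Ext^i_{B^e}(B,B^e)$ is a sum of $|G|$ copies of $\Ext^i_{A^e}(A,A^e)$. So the
vanishing condition is the same on the two sides of the theorem, and {\it it
never has to be verified}. The group in degree $n$ is a cokernel and can simply
be written down: it is $B$, twisted by
$$x\mapsto x+\tr(\ad x),\qquad g\mapsto\det(g)\,g\qquad(x\in\g,\ g\in G).$$
The augmentation of $B$ detects whether this twist is trivial, and the theorem
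follows.

Section \ref{sec1} recalls the standard resolution and computes its top
differential. Section \ref{sec2} carries out the argument just described. Apart
from the definitions of $\Ext$ and of Lie algebra cohomology, we use only the
Poincar\'e-Birkhoff-Witt (PBW) theorem, the Koszul complex of a regular sequence
and averaging over $G$. The individual tools are known. The resolution goes back
to \cite{CE,Sr,Ka}. The passage to $G$-invariants is a special case of
\c{S}tefan's spectral sequence \cite{St}, which Farinati used to find the
determinant twist for abelian $\g$. Part (ii) of Proposition \ref{prop} is a
weak form of Le Meur's description of the inverse dualizing complex of a smash
product. The trace appears in the top differential in \cite[Lemma 4.1]{HVZ}, and
Yekutieli also reads a twist from the last term of a Chevalley-Eilenberg
complex, after establishing duality. What we add is the way of combining these
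tools, and we prove each of them in the form needed.

In Section \ref{sec3} we turn to the Sridharan enveloping algebras $U_f(\g)$.
Here the vanishing is needed, and it comes from the Koszul complex. We obtain
the other theorem stated in the introduction of \cite{HVZ} (Theorem \ref{srid}
below); see \cite[Corollary 4.14]{Z} for a proof by Hopf Galois extensions.

\medskip
\noindent{\bf Theorem}. {\it For any $2$-cocycle $f$ on a finite dimensional Lie
algebra $\g$, each of the algebras $U_f(\g)$ and $U(\g)$ is CY of dimension $d$
exactly when $d=\dim\g$ and $\tr(\ad x)=0$ for all $x\in\g$.}

\section{The top Hochschild cohomology of enveloping algebras}\label{sec1}

Let $R$ be an algebra and $R^e=R\ot R^{op}$. We view $R^e$ as $R\ot R$ with the
outer bimodule structure $a(u\ot v)b=au\ot vb$. The inner structure
$a*(u\ot v)*b=ub\ot av$ acts by endomorphisms of the outer one, and so makes
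$\Ext^i_{R^e}(R,R^e)$ a bimodule. The algebra $R$ is {\it homologically smooth}
if it has a bounded resolution by finitely generated projective bimodules. It is
{\it CY of dimension $d$} if moreover $\Ext^i_{R^e}(R,R^e)$ is zero for $i\neq d$
and is isomorphic to the bimodule $R$ for $i=d$. For an algebra endomorphism
$\mu$ of $R$, let $R^\mu$ be $R$ with the bimodule structure
$a\cdot r\cdot b=ar\mu(b)$.

Fix a Lie algebra $\g$ with basis $x_1,\dots,x_n$, and put $\tau(x)=\tr(\ad x)$.
The linear form $\tau$ vanishes on $[\g,\g]$ and is invariant under the
automorphisms of $\g$. For a $2$-cocycle $f:\wedge^2\g\to\k$, let $A=U_f(\g)$ be
the algebra generated by $\g$ subject to
$$xy-yx=[x,y]+f(x,y)\qquad(x,y\in\g).$$
For the main theorem only $f=0$, that is $A=U(\g)$, is needed. The PBW theorem
(\cite{Sr} for general $f$) says that $\gr A=S(\g)$ for the filtration by degree
in $\g$.

Let $K_p=A\ot\wedge^p\g\ot A$. For $w=y_1\wedge\dots\wedge y_p$, write $w_i$ for
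$w$ with $y_i$ omitted and $w_{ij}$ for $w$ with $y_i$ and $y_j$ omitted. Define
bimodule maps $\partial:K_p\to K_{p-1}$ by
\begin{align*}
\partial(1\ot w\ot1)={}&\sum_i(-1)^{i+1}(y_i\ot w_i\ot1-1\ot w_i\ot y_i)\\
&+\sum_{i<j}(-1)^{i+j}\,1\ot[y_i,y_j]\wedge w_{ij}\ot1 .
\end{align*}
Every $A$-bimodule $M$ is a $\g$-module under $x\cdot m=xm-mx$, and
$\Hom_{A^e}(K,M)$ is precisely the Chevalley-Eilenberg cochain complex
$C(\g,M)=\Hom_\k(\wedge\g,M)$, with differential $\delta$ dual to $\partial$.
Since $\delta^2=0$ for all $M$, we have $\partial^2=0$. The next lemma is
classical \cite{CE,Sr,Ka}.

\begin{lem}\label{res}
The complex $K$, augmented by the multiplication $K_0\to A$, is a resolution of
$A$ by finitely generated free bimodules. Hence $A$ is homologically smooth and
$\Ext^i_{A^e}(A,M)=H^i(\g,M)$.
\end{lem}
\begin{proof}
Filter $K$ by total degree, with $\wedge^p\g$ in degree $p$. The bracket terms
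lower the degree, so $\gr K$ is the Koszul complex of the regular sequence
$(x_i\ot1-1\ot x_i)_{i=1}^n$ in the polynomial ring $S(\g)\ot S(\g)$. This
resolves the quotient ring $S(\g)=\gr A$ \cite[Section 4.5]{W}. The filtration
is exhaustive and bounded below, so the augmented complex $K\to A$ is exact too.
\end{proof}

\begin{lem}\label{top}
Let $M$ be an $A$-bimodule. Evaluation at $w=x_1\wedge\dots\wedge x_n$ induces
an isomorphism, natural in $M$,
$$H^n(\g,M)\cong M/\operatorname{span}\{xm-m(x+\tau(x)) : x\in\g,\ m\in M\}.$$
\end{lem}
\begin{proof}
Write $[x_i,x_j]=\sum_lc_{ij}^lx_l$. For $i<j$, only $l=i$ and $l=j$ contribute
to $[x_i,x_j]\wedge w_{ij}$, and
$$(-1)^{i+j}[x_i,x_j]\wedge w_{ij}=(-1)^ic_{ij}^jw_i+(-1)^jc_{ji}^iw_j.$$
The sum of these terms over $i<j$ is $\sum_i(-1)^i\tau(x_i)w_i$. Thus for an
$(n-1)$-cochain $\phi$,
$$(\delta\phi)(w)=\sum_i(-1)^{i+1}\big(x_i\phi(w_i)-\phi(w_i)(x_i+\tau(x_i))\big).$$
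The values $\phi(w_i)\in M$ are arbitrary, and every $n$-cochain is a cocycle.
\end{proof}

Quotients of this kind are easy to identify.

\begin{lem}\label{twist}
Let $R$ be an algebra generated by a set $X$, and let $\mu$ be an algebra
endomorphism of $R$. Let $N$ be the span of the elements $rm-m\mu(r)$ with
$r\in X$ and $m\in R\ot R$. Then $(R\ot R)/N$, with the inner structure, is
isomorphic to $R^\mu$.
\end{lem}
\begin{proof}
Modulo $N$ we can move generators across one at a time, so $rm\equiv m\mu(r)$
for all $r\in R$. In particular $u\ot v\equiv1\ot v\mu(u)$. The map
$u\ot v\mapsto v\mu(u)$ kills $N$, and therefore induces a bijection
$(R\ot R)/N\to R$ with inverse $v\mapsto1\ot v$. It sends $ub\ot av$ to
$a\,v\mu(u)\,\mu(b)$.
\end{proof}

\section{Finite group actions on enveloping algebras}\label{sec2}

In this section $A=U(\g)$, and $G$ is a finite group acting on $\g$ by
automorphisms, not necessarily faithfully. We write $z\mapsto{}^gz$ for the
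induced actions on $A$, on $\wedge\g$ and (diagonally) on $K$, and $\det(g)$ for
the determinant of $g$ on $\g$. The skew group algebra
$B=A\#\k G=\bigoplus_gAg$ has the multiplication rule $ga={}^ga\,g$. By the
properties of $\tau$ noted above, the formulas
$$\mu(x)=x+\tau(x),\qquad\mu(g)=\det(g)\,g\qquad(x\in\g,\ g\in G)$$
respect the defining relations of $B$, and so define an automorphism $\mu$.

The action of $G$ on $K$ commutes with $\partial$. Hence $P=K\ot\k G$ is a
complex of $B$-bimodules under
$$(ag)(z\ot h)=a\,{}^gz\ot gh,\qquad(z\ot h)(ag)=z\,{}^ha\ot hg,$$
and by Lemma \ref{res} it resolves $A\ot\k G=B$. Let $M$ be a $B$-bimodule. The
$B$-bimodule maps $P_p\to M$ are the maps $z\ot h\mapsto\phi(z)h$, where
$\phi:K_p\to M$ is an $A$-bimodule map with $\phi({}^gz)=g\phi(z)g^{-1}$. In
other words,
\begin{equation}\label{inv}
\Hom_{B^e}(P,M)=C(\g,M)^G,\qquad\text{where }
(g\cdot\phi)(w)=g\,\phi({}^{g^{-1}}w)\,g^{-1}.
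\end{equation}
Since $|G|$ is invertible, taking $G$-invariants is exact, and the natural map
from invariants to coinvariants is an isomorphism.

\begin{prop}\label{prop}
With the above notation:
\begin{itemize}
\item[(i)] $B$ is homologically smooth;
\item[(ii)] $\Ext^i_{B^e}(B,B^e)\cong\Ext^i_{A^e}(A,A^e)^{\oplus|G|}$ as vector
spaces, for every $i$;
\item[(iii)] $\Ext^n_{B^e}(B,B^e)\cong B^\mu$ as bimodules.
\end{itemize}
\end{prop}
\begin{proof}
(i) By (\ref{inv}) the functor $\Hom_{B^e}(P_p,-)$ is exact, so $P_p$ is
projective. It is generated by the finite dimensional space $\wedge^p\g$, and is
zero for $p>n$. In particular, (\ref{inv}) computes $\Ext_{B^e}(B,M)$.

(ii) As an $A$-bimodule, $B\ot B=\bigoplus_gAg\ot B$, and
$h(Ag\ot B)h^{-1}=Ahg\ot B$. So $G$ permutes the summands $C(\g,Ag\ot B)$ of
$C(\g,B\ot B)$ simply transitively, whence
$$C(\g,B\ot B)^G\cong C(\g,A\ot B).$$
The $A$-bimodule $A\ot B=\bigoplus_gA\ot gA$ is free of rank $|G|$. Now take
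cohomology.

(iii) By (\ref{inv}), $\Ext^n_{B^e}(B,M)$ is naturally isomorphic to the space
of coinvariants of $H^n(\g,M)$. In the description of Lemma \ref{top}, an
element $g$ acts by $m\mapsto\det(g)^{-1}gmg^{-1}$. Passing to coinvariants thus
adds the relations $gm=\det(g)mg$. Therefore
$$\Ext^n_{B^e}(B,M)\cong M/\operatorname{span}\{rm-m\mu(r) : r\in\g\cup G,\ m\in M\},$$
naturally in $M$. For $M=B\ot B$, naturality shows that this respects the inner
structure, and Lemma \ref{twist} applies.
\end{proof}

\begin{thm}\label{main}
The algebra $U(\g)\#\k G$ is CY of dimension $d$ precisely when $U(\g)$ is CY of
dimension $d$ and $\det(g)=1$ for all $g\in G$.
\end{thm}
\begin{proof}
Let $\varepsilon:B\to\k$ be the algebra map with $\varepsilon(\g)=0$ and
$\varepsilon(G)=1$. If $B^\mu\cong B$ as bimodules, then applying $\k\ot_B-$
gives an isomorphism between the one-dimensional right modules with characters
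$\varepsilon\mu$ and $\varepsilon$. So $\varepsilon\mu=\varepsilon$, which says
that $\tau=0$ and $\det=1$ on $G$. Conversely, these two conditions give
$\mu=\mathrm{id}$.

Since $B^\mu\neq0$, Proposition \ref{prop} now shows that $B$ is CY of dimension
$d$ if and only if
\begin{itemize}
\item[(a)] $d=n$, $\tau=0$, and $\Ext^i_{A^e}(A,A^e)=0$ for $i\neq n$; and
\item[(b)] $\det(g)=1$ for all $g\in G$.
\end{itemize}
Condition (a) does not involve $G$. By the same equivalence for the trivial
group, it says exactly that $A$ is CY of dimension $d$.
\end{proof}

\begin{rem}
For $G\subseteq\operatorname{Aut}_{Lie}(\g)$, condition (b) reads
$G\subseteq SL(\g)$, and we have \cite[Theorem 3.4]{HVZ}. The case of an
arbitrary action is \cite[Corollary 3.5]{HVZ}.
\end{rem}

\section{Cocycle deformations of enveloping algebras}\label{sec3}

We return to $A=U_f(\g)$ with an arbitrary $2$-cocycle $f$. The vanishing that
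we did not need to verify in Section \ref{sec2} always holds.

\begin{lem}\label{van}
$\Ext^i_{A^e}(A,A^e)=0$ for $i\neq n$.
\end{lem}
\begin{proof}
Filter $C(\g,A\ot A)=\wedge\g^*\ot A\ot A$ by total degree, with $\wedge^p\g^*$
in degree $-p$. The associated graded complex is the dual of the Koszul complex
in the proof of Lemma \ref{res}. The dual of the Koszul complex of a regular
sequence of length $n$ has cohomology only in degree $n$ \cite[Section 4.5]{W}.
The filtration is exhaustive and bounded below, so the same is true of
$C(\g,A\ot A)$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.3]{HVZ}}]\label{srid}
For every $2$-cocycle $f$, these three conditions are equivalent:
\begin{itemize}
\item[(i)] $U_f(\g)$ is CY of dimension $d$;
\item[(ii)] $U(\g)$ is CY of dimension $d$;
\item[(iii)] $d=\dim\g$ and $\tau=0$.
\end{itemize}
\end{thm}
\begin{proof}
As (ii) is the case $f=0$ of (i), it is enough to compare (i) and (iii). Since
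$\tau$ vanishes on $[\g,\g]$, the rule $\mu(x)=x+\tau(x)$ defines an
automorphism of $A$. Lemmas \ref{res}, \ref{top} and \ref{twist} show that $A$
is homologically smooth and that $\Ext^n_{A^e}(A,A^e)\cong A^\mu$. By Lemma
\ref{van}, condition (i) therefore holds if and only if $d=n$ and $A^\mu\cong A$.

If $\tau=0$ then $A^\mu=A$. Conversely, let $\theta:A\to A^\mu$ be a bimodule
isomorphism and put $u=\theta(1)$. Then $Au=A$, so $u$ is a nonzero scalar
because $\gr A$ is a polynomial ring. The equality $xu=\theta(x)=u\mu(x)$ gives
$\tau(x)=0$ for all $x\in\g$.
\end{proof}

Theorems \ref{main} and \ref{srid} together give a criterion in terms of linear
algebra alone.

\begin{cor}
The algebra $U(\g)\#\k G$ is CY of dimension $d$ if and only if $d=\dim\g$,
$\tr(\ad x)=0$ for all $x\in\g$, and $\det(g)=1$ for all $g\in G$.
\end{cor}

\begin{thebibliography}{LWZ}

\bibitem[BZ]{BZ} K. A. Brown and J. J. Zhang, {\it Dualising complexes and
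twisted Hochschild (co)homology for Noetherian Hopf algebras}, J. Algebra 320
(2008), 1814--1850.

\bibitem[CE]{CE} H. Cartan and S. Eilenberg, {\it Homological Algebra},
Princeton University Press, 1956, Chapter XIII.

\bibitem[CYZ]{CYZ} X. Chen, S. Yang and G. Zhou, {\it Batalin-Vilkovisky
algebras and the noncommutative Poincar\'e duality of Koszul Calabi-Yau
algebras}, arXiv:1406.0176.

\bibitem[F]{F} M. Farinati, {\it Hochschild duality, localization, and smash
products}, J. Algebra 284 (2005), 415--434.

\bibitem[G]{G} V. Ginzburg, {\it Calabi-Yau algebras}, arXiv:math/0612139.

\bibitem[HVZ]{HVZ} J.-W. He, F. Van Oystaeyen and Y. Zhang, {\it Cocommutative
Calabi-Yau Hopf algebras and deformations}, J. Algebra 324 (2010), 1921--1939;
arXiv:0906.1911.

\bibitem[Ka]{Ka} C. Kassel, {\it L'homologie cyclique des alg\`ebres
enveloppantes}, Invent. Math. 91 (1988), 221--251.

\bibitem[LM1]{LM1} P. Le Meur, {\it Smash products of Calabi-Yau algebras by
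Hopf algebras}, J. Noncommut. Geom. 13 (2019), 887--961.

\bibitem[LM2]{LM2} P. Le Meur, {\it Crossed products of Calabi-Yau algebras by
finite groups}, J. Pure Appl. Algebra 224 (2020), 106394.

\bibitem[LWZ]{LWZ} D.-M. Lu, Q.-S. Wu and J. J. Zhang, {\it Homological integral
of Hopf algebras}, Trans. Amer. Math. Soc. 359 (2007), 4945--4975.

\bibitem[RRZ]{RRZ} M. Reyes, D. Rogalski and J. J. Zhang, {\it Skew Calabi-Yau
algebras and homological identities}, Adv. Math. 264 (2014), 308--354.

\bibitem[Sr]{Sr} R. Sridharan, {\it Filtered algebras and representations of Lie
algebras}, Trans. Amer. Math. Soc. 100 (1961), 530--550.

\bibitem[St]{St} D. \c{S}tefan, {\it Hochschild cohomology on Hopf Galois
extensions}, J. Pure Appl. Algebra 103 (1995), 221--233.

\bibitem[W]{W} C. A. Weibel, {\it An Introduction to Homological Algebra},
Cambridge University Press, 1994.

\bibitem[WZ]{WZ} Q.-S. Wu and C. Zhu, {\it Skew group algebras of Calabi-Yau
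algebras}, J. Algebra 340 (2011), 53--76.

\bibitem[Y]{Y} A. Yekutieli, {\it The rigid dualizing complex of a universal
enveloping algebra}, J. Pure Appl. Algebra 150 (2000), 85--93.

\bibitem[Z]{Z} R. Zhu, {\it Skew Calabi-Yau property of faithfully flat Hopf
Galois extensions}, arXiv:2501.02830.

\end{thebibliography}

\end{document}
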